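# WEIL-ÉTALE COHOMOLOGY IN ANALYTIC RANK ONE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Our aim is to weaken the hypotheses under which Weil-étale motivic cohomology is known to be finitely generated. Let $X$ be a smooth, projective, geometrically connected variety of dimension $d$ over a finite field $\mathbb F_q$ of characteristic $p$, and let $n\ge0$. Write $\rho_n$ for the order of the pole of $\zeta(X,s)$ at $s=n$, and $r_n$ for the rank of the group of codimension $n$ cycles modulo numerical equivalence. Then $r_n\le\rho_n$, and Tate conjectured equality. Geisser [10] compares three statements.

- $L(X,n)$: all groups $H^i_W(X,\mathbb Z(n))$ are finitely generated.
- $C(X,n)$: the map $H^i_W(X,\mathbb Z(n))\otimes\mathbb Z_l\to H^i_{cont}(X,\mathbb Z_l(n))$ is bijective for all $i$ and all primes $l$.
- $T(X,n)$: for all $l$, the cycle map onto $H^{2n}_{cont}(X,\mathbb Q_l(n))$ is surjective and Frobenius is semi-simple at $1$ on $H^{2n}(\bar X,\mathbb Q_l(n))$; moreover, rational and numerical equivalence agree up to torsion in codimension $n$.

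His main theorem gives $C(X,n)+C(X,d-n)\Rightarrow L(X,n)\Rightarrow C(X,n)\Rightarrow T(X,n)$, and a converse if $T$ holds for all varieties and all weights. We prove a converse in which Tate's conjecture is not assumed for any variety. Let $\mathbb F$ be an algebraic closure of $\mathbb F_q$, fix a prime $l\ne p$, and put $E=\bar{\mathbb Q}_l$. The only global hypothesis will be Grothendieck's standard conjecture

> $D$: numerical and $l$-adic homological equivalence agree, with rational coefficients, on smooth projective varieties over $\mathbb F$.

The first half of the paper concerns the generalized eigenspace $\mathcal T^n(X)\subseteq H^{2n}(\bar X,E(n))$ of Frobenius for the eigenvalue $1$. Its dimension is $\rho_n$. The following result is unconditional.

**Theorem 1.1.** *Let $g$ be an automorphism of the tensor functor $H^*(-,E)$ on Chow motives over $\mathbb F$. Then $g$ acts on $\mathcal T^n(X)$ with determinant $1$.*

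The proof rests on a reciprocity law. We lift an orthogonal local system to the spin group, and use Lafforgue's theorem to find the spin representation in the cohomology of a variety. This shows that the determinants of $g$ at the various closed points are the values of a single character.

**Theorem 1.2.** *If $D$ holds, then $\rho_n\le r_n+1$ implies $\rho_n=r_n$.*

In the second half we pass from numerical equivalence to motivic cohomology, and obtain the main theorem.

**Theorem 1.3.** *Assume $D$. Then for each single $X$ and $n$,*
$$L(X,n)\iff C(X,n)\iff T(X,n)\iff \rho_n\le r_n+1 .$$
*Under these conditions, both formulas of [10, theorem 1.4] for the leading coefficient of $\zeta(X,s)$ at $s=n$ hold.*

Geisser's hypothesis implies $D$ and $\rho_n=r_n$, so this contains his converse. In half of the weights, an elementary argument also sharpens his first implication, without assuming $D$.

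**Theorem 1.4.** *If $2n\le d$, then $L(X,n)$ is equivalent to $C(X,n)$, and to the statement of $C(X,n)$ for a single prime $l\neq p$.*

The inequality in theorem 1.3 can often be read off from the zeta function, without exhibiting any cycle.

**Theorem 1.5.** *Assume $D$.*

*i) $L(X,n)$ holds for all $X$ if $n\ge d$.*

*ii) Among the smooth hypersurfaces of given dimension and degree over $\mathbb F_q$, the proportion satisfying $L(X,n)$ for all $n$ tends to $1$ as $q$ runs through the powers of $p$.*

*iii) The Birch and Swinnerton-Dyer conjecture holds for every Jacobian of analytic rank at most one over a global field of characteristic $p$.*

We do not prove Lichtenbaum's conjecture $L(X,n)$ in general. Theorems 1.2, 1.3 and 1.5 depend on $D$, and a determinant cannot exclude $\rho_n-r_n\ge2$.

The closest earlier results are those of Geisser [9, 10] and Kahn [13], which build on Soulé [25]. They deduce finite generation from Tate's conjecture together with Beilinson's conjecture or finite dimensionality of the motive. Milne [20] showed that the Lefschetz standard conjecture implies Tate's conjecture for abelian varieties. That case has since become unconditional, by OpenAI's proof of the Hodge conjecture for CM abelian varieties; see [21]. For $GL_2$ over function fields, cycles accounting for central zeros come from Gross–Zagier formulas [28]. A preprint of Sun [26] announces Tate's conjecture in general. We have not verified it and do not use it, and the later survey [21] treats the conjecture as open.

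Several ideas are borrowed. The Clifford construction goes back to Kuga–Satake and Deligne [5], and Patrikis [22] studied it in connection with Tate's lifting theorem. Determinant cycles on cyclic covers appear in work of Schoen on curves. Lemma 4.3 follows Voisin's method of spreading out [27]. The choice of a hyperplane section by its Frobenius eigenvalues follows Katz and Messing [14], and the use of nearby motives to propagate finiteness is due to Ayoub.

## 2. Automorphisms of $l$-adic cohomology

Let $DM(S)$ be the category of constructible motives over $S$ with coefficients in $E$, with its six operations and its $l$-adic realization [2, 4]. For $f:Y\to S$ we write $h(Y,N)=f_*N$ and $h_c(Y,N)=f_!N$, and omit $N$ if it is the unit $\mathbf 1$. Over a finite field, the geometric Frobenius $\varphi$ is a natural automorphism of all motives. In this section and the next we fix $g$ as in theorem 1.1.

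**Lemma 2.1.** *For each finite field $k\subset\mathbb F$, $g$ extends to a natural automorphism of $H^*$ on $DM(k)$. It commutes with $\varphi$, shifts, products and extension of $k$.*

*Proof.* Chow motives form the heart of a bounded weight structure on $DM(k)$ [3]. Hence, in the sense of $\infty$-categories, restriction identifies exact tensor functors on $DM(k)$ with additive tensor functors on the heart [1].

View the realization as a functor to complexes with an automorphism $\varphi$. It sends the heart to complexes whose $i$th cohomology has weight $i$. For two such complexes, $\operatorname{Hom}(C,C'[j])$ is zero for $j<0$, and is $\operatorname{Hom}_\varphi(H^*C,H^*C')$ for $j=0$. So these complexes form an ordinary category. Since $g$ commutes with the correspondence $\varphi$, it is an automorphism of the restricted tensor functor. It therefore extends uniquely, and uniqueness gives the compatibility with extension of $k$. □

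Let $K=\mathbb F_q(t)$, with Weil group $W_K$. A superscript $geo$ denotes invariants under the kernel of $\deg:W_K\to\mathbb Z$. Extend each place $x$ to a separable closure $K^s$, and let $I_x\subset W_x\subset W_K$ be the inertia and Weil groups at $x$.

Let $M$ be a finite sum of motives $h(Y)(a)[b]$ with $Y$ smooth and projective over $K$, and let $H$ be its cohomology. Let $N_x$ be the logarithm of monodromy at $x$. Then $H_x:=\ker N_x$ is the union of the invariants of the open subgroups of $I_x$.

**Lemma 2.2.** *There are actions of $g$ on $H^{geo}$ and on each $H_x$, commuting with $W_K$ and $W_x$, respectively. They are compatible with the inclusions $H^{geo}\subseteq H_x$, with products, and with morphisms of motives. At a place of good reduction, the action is the one on the cohomology of the reduction.*

*Proof.* Let $K'\subset K^s$ be finite over $K$, with place $x'$ above $x$ and inertia group $I'$. Spread $M$ out over a dense open subset $U$ of the complete curve of $K'$, and let $j$ and $i$ be the inclusions of $U$ and $x'$. There are exact sequences
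$$0\to (H^{m-1})_{I'}(-1)\to H^m(i^*j_*M)\to (H^m)^{I'}\to0 .$$
For $M=h(Y)$, the left term has weights $>m$ and the right term has weights $\le m$ [6, 1.8.4]. Since $g$ commutes with $\varphi$, it acts on the right term. Pull-backs and products for $i^*j_*$ are morphisms of motives. So these actions define an action on $H_x$, compatible with products and morphisms. At a good place, the morphism $i^*M\to i^*j_*j^*M$ gives the last assertion.

Let $\gamma\in W_x$ lift the Frobenius of the residue field. The closed subgroup generated by $\gamma$ meets $I_x$ trivially, so the fields $K'$ fixed by $\gamma$ have arbitrarily small $I'$. For these fields $\gamma$ acts as $\varphi$. Hence $g$ commutes with all such $\gamma$, and they generate $W_x$.

Finally take $K'=K$. The map $H^*(h(U,M))\to H_x\subseteq H$ is $g$-equivariant, does not depend on $x$, and has image $H^{geo}$. This gives the action on $H^{geo}$. □

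The motives in question are stable under duals and tensor products. So $g$ also acts on geometrically invariant multilinear maps between their cohomology groups, compatibly with composition and with evaluation on the spaces $H_x$.

For an automorphism $\gamma$ of a vector space $P$, let $P^{\gamma=-1}$ be the generalized eigenspace for $-1$.

**Lemma 2.3.** *Let $P$ be a nondegenerate quadratic space of even dimension over $E$. Let $\gamma\in SO(P)$, and let $\sigma\in O(P)$ commute with $\gamma$. If a unit $u$ of the Clifford algebra $Cl(P)$ satisfies $uvu^{-1}=\gamma v$ for $v\in P$, then*
$$\sigma(u)=\det(\sigma\mid P^{\gamma=-1})\,u .$$

*Proof.* Since $Cl(P)$ is a matrix algebra, $\sigma(u)$ is a scalar multiple of $u$. The space $P^{\gamma=-1}$ and its orthogonal complement are nondegenerate of even dimension, and $\gamma$ has determinant $1$ on both. So we may treat them separately.

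If $1+\gamma$ is invertible, then
$$\operatorname{tr}(u)\operatorname{tr}(u^{-1})=\operatorname{tr}(\gamma\mid\Lambda^*P)=\det(1+\gamma)\ne0 .$$
As $\sigma$ preserves the trace, $\sigma(u)=u$. If $P=P^{\gamma=-1}$, then $u$ is the product of the volume element and an element inducing $-\gamma$. The first factor is multiplied by $\det\sigma$, and the second is fixed by the previous case. □

We need two theorems on Galois representations of $K$.

1. (Tate [24, §6]) $H^2(\operatorname{Gal}(K^s/K),\mathbb Q/\mathbb Z)=0$.
2. (Lafforgue [18, ch. VI, VII]) Let $\sigma$ be an irreducible $l$-adic representation, unramified almost everywhere, with determinant of finite order. Then $\sigma$ is a subquotient of $H^i(Y_{K^s},E)\otimes\alpha^{\deg}$ for some smooth projective $Y/K$, some $i$, and some $\alpha\in E^\times$.

Lafforgue realizes a Tate twist of $\sigma\boxtimes\sigma^\vee$ in the compactly supported cohomology of moduli of shtukas. The form stated here follows by fixing the second leg and applying de Jong's alterations.

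The cohomology of $Y$ is geometrically semi-simple [6, 3.4]. Hence Frobenius has the eigenvalue $1$ on $\operatorname{Hom}(\sigma,H^i\otimes\alpha^{\deg})^{geo}$, and $\sigma$ is even a subrepresentation.

Now let $Y/K$ be smooth and projective of dimension $2n$. Write
$$H^{2n}(Y_{K^s},E(n))=\Phi\perp V,$$
where $\Phi$ is the space of geometric invariants. *We multiply the action of $W_K$ on $V$ by $(-1)^{\deg}$.* Looking at a good place, we see that $g$ fixes the intersection form and the projector onto $V$.

If $N_x^2=0$, then $\operatorname{im}N_x$ is the part of $V_x$ of negative weight [6, 1.8.4]. So $g$ and $W_x$ act by commuting isometries on the nondegenerate space $P_x=V_x/\operatorname{im}N_x$.

**Proposition 2.4.** *Assume that $N_x^2=0$ on $V$ for all $x$, and that the Zariski closure of the image of $W_K$ in $O(V)$ has semi-simple identity component. Then there is a continuous character $\kappa:W_K\to E^\times$ such that*
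$$\kappa(\gamma)=\det(g\mid P_x^{\gamma=-1})\qquad\text{for all places }x\text{ and all }\gamma\in W_x .$$

*Proof.* Add to $V$ the quadratic character $\det V$ and, if necessary, a trivial line. We regard these lines as Artin motives, so $g$ acts trivially on them at every place. Thus we may assume that $\dim V$ is even and that $W_K$ acts through $SO(V)$.

By Tate's theorem, the representation lifts to $\mu\cdot Spin(V)\subset Cl(V)^\times$ for a finite group of scalars $\mu$. The lift is unramified almost everywhere, because its image has a torsion-free open subgroup. Let $S$ be the simple $Cl(V)$-module. As a Galois representation it is semi-simple, and its constituents have determinants of finite order.

By Lafforgue's theorem, $S$ is a subrepresentation of a finite sum $H$ of representations $H^i(Y'_{K^s},E)\otimes\alpha^{\deg}$. We place these in degree $0$. Lemma 2.2 applies to $H$, since the twists only rescale the action of $W_K$ on the summands.

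Choose an idempotent $\epsilon\in\operatorname{End}(H)^{geo}$ with image $S$. Let $\psi\in\operatorname{Hom}(V,\operatorname{End}H)^{geo}$ be Clifford multiplication on $S$, extended by zero on $\ker\epsilon$. For $v\in V$ and $\gamma\in W_K$ we have
$$\psi(v)=\epsilon\psi(v)\epsilon,\qquad \psi(v)^2=(v,v)\epsilon,\qquad ({}^\gamma\epsilon)\,\epsilon=\epsilon,\qquad ({}^\gamma\psi)(v)\,\epsilon=\psi(v).$$
The last two identities say that $S$ is stable under $W_K$ and that $V\otimes S\to S$ is equivariant.

By lemma 2.2, $g\epsilon$ and $g\psi$ satisfy the same identities, and $g\epsilon$ has the same rank as $\epsilon$. So $S'=\operatorname{im}(g\epsilon)$ is another simple $Cl(V)$-module with a compatible action of $W_K$. Therefore $S'\cong S\otimes\kappa$, where $\kappa$ is the character $\operatorname{Hom}_{Cl(V)}(S,S')$.

Fix $x$. Let $S_0\subseteq S$ and $S_0'\subseteq S'$ be the subspaces killed by the isotropic space $\operatorname{im}N_x\subset V$. They are simple $Cl(P_x)$-modules, stable under $W_x$, and $S_0'\cong S_0\otimes\kappa$. The operator $N_x$ acts on $S$ by an element of $\Lambda^2(\operatorname{im}N_x)\subset Cl(V)$, so $S_0\subseteq H_x$. By lemma 2.2, $g$ induces a $W_x$-equivariant bijection $S_0\to S_0'$ with
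$$g(v\cdot s)=g(v)\cdot g(s)\qquad(v\in P_x).$$

An element $\gamma\in W_x$ has determinant $1$ on $P_x$. It acts on $S_0$ by a unit $u\in Cl(P_x)$ with $uvu^{-1}=\gamma v$. On $S_0'$ it then acts both by $\kappa(\gamma)u$ and by $g(u)$. Now apply lemma 2.3. □

## 3. The determinant of the Tate classes

Put $a(X,n)=\det(g\mid\mathcal T^n(X))$, and extend this multiplicatively to disjoint unions.

**Proposition 3.1.** *Let $\mathcal Y$ be smooth and projective over $\mathbb F_q$, and let $\mathcal Y\to\mathbb P^1$ be flat and generically smooth of relative dimension $2n\ge2$. Assume that each geometric fibre over $\mathbb P^1-\{0\}$ has at most one singular point, an ordinary quadratic one. Assume that the fibre $Y_0$ is smooth, or is the reduced union of two smooth components meeting transversally. Let $\tilde Y_0$ be its normalization, and let $\Phi_1\subseteq\Phi$ be the generalized eigenspace of $\varphi$ for $1$. Then*
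$$a(\tilde Y_0,n)=\det(g\mid\Phi_1).$$

*Proof.* We apply proposition 2.4 to the generic fibre, and show that $\kappa=1$.

a) *The hypotheses hold.* The group $I_0$ acts unipotently, and $N_0^2=0$ [23]. For $x\ne0$, the Picard–Lefschetz formula [7, XV] shows that $I_x$ acts trivially or through the reflection $s_\delta$ in a vanishing cycle $\delta$.

Consider all conjugates of the cycles $\delta$ whose reflections occur. Their orthogonal complement in $V$ is unramified outside $0$ and tame at $0$. It is thus geometrically constant, hence zero. So these cycles span $V$.

The geometric monodromy group has semi-simple identity component [6, 1.3.9]. Its centralizer in $O(V)$ sends each $\delta$ to $\pm\delta$, and is therefore finite. Hence the geometric monodromy group has finite index in its normalizer, which contains the image of $W_K$.

b) *$\kappa$ is unramified.* This is clear at $0$ and at the smooth fibres. Let $y$ be the singular point over some $x\neq0$. We must show that $g\delta=\delta$.

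By [7, XV], $\mathcal Y$ is étale locally at $y$ the family of quadrics
$$z^2+bz+c+\sum_{i=1}^n u_iv_i=0 .$$
Make a finite separable base change over which $z^2+bz+c$ has a root $z_0$. Let $j$ be the inclusion of the complement of the fibre. The stalk of $j_*\mathbf 1$ at $y$ is a motive over a finite field. Its cohomology in degree $2n$ is the one-dimensional middle cohomology of the nearby affine quadric.

This line is generated by the class of the cycle $z=z_0$, $u_1=\dots=u_n=0$, so $g$ acts trivially on its twist by $n$. The restriction map from $V_x=V$ to this line is $g$-equivariant, and it is a nonzero multiple of $(-,\delta)$. Hence $g\delta=\delta$.

c) *$\kappa$ is trivial.* By b), $\kappa=\lambda^{\deg}$ for some $\lambda$. The determinant of an isometry is $\pm1$, so the place $0$ gives $\lambda=\pm1$.

Choose $\gamma\in W_K$ of odd degree such that $U=\ker(1+\gamma\mid V)$ has minimal dimension. We have $\operatorname{im}(1+\gamma)=U^\perp$. If $U\ne0$, then by a) some $\delta$ does not lie in $U^\perp$, and neither does $\gamma\delta$. Hence $\ker(1+\gamma s_\delta)=U\cap\delta^\perp$, which contradicts minimality. So $U=0$.

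By Chebotarev's theorem there is a good place of odd degree whose Frobenius does not have the eigenvalue $-1$ on $V$. At this place $\kappa$ takes the value $1$, so $\lambda=1$.

d) *The place $0$.* Recall the twist by $(-1)^{\deg}$. By c), $g$ has determinant $1$ on the generalized $1$-eigenspace of the untwisted Frobenius on $P_0$.

Let $R\subseteq H^{2n}(\tilde Y_0)(n)$ be the kernel of the difference of the restrictions to the double locus; it is the whole group if $Y_0$ is smooth. The image of the dual Gysin map is $R^\perp\subseteq R$. The weight spectral sequence [23] identifies $\Phi\oplus P_0$ with $R/R^\perp$. This identification respects $g$, because both sides are equivariant quotients of $H^{2n}(Y_0)(n)$.

Finally, $R^\perp$ is dual to $H^{2n}(\tilde Y_0)(n)/R$. So their contributions to $a(\tilde Y_0,n)$ cancel. □

*Proof of theorem 1.1.* The case $n=0$ is trivial, and by duality we may assume $2\le2n\le d$. We use induction on $d$. The space $\mathcal T^n(X)$ does not change under an extension of $\mathbb F_q$ of large prime degree, so general choices can be made over the base field.

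If $2n\le d-2$, apply the weak Lefschetz theorem. If $2n=d-1$, apply proposition 3.1 to a Lefschetz pencil on $X$ with $Y_0$ smooth. Here $\Phi=H^{2n}(\bar X,E(n))$, so $a(X,n)=a(Y_0,n)=1$.

Let $2n=d$, and let $\mathcal L$ be very ample on $X$. On $W=X\times\mathbb P^1$ take $X_0=X\times\{0\}$, a general $X_1\in|\mathcal L^2\boxtimes\mathcal O(1)|$, and a general $Y_\infty\in|\mathcal L^2\boxtimes\mathcal O(2)|$. Then $X_1$ is the blow-up of $X$ along a smooth $Z$ of codimension $2$. Consider the pencil spanned by $X_0+X_1$ and $Y_\infty$.

The square of a very ample bundle admits Lefschetz pencils [7, XVII]. So the members with worse singularities than one ordinary quadratic point form a set of codimension at least $2$. Our pencil, being a general line through $X_0+X_1$, meets this set in no other point. Its other members are smooth along the base locus, because $Y_\infty$ is transversal to $X_0$, $X_1$ and $X_0\cap X_1$.

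Put $\Delta_i=X_i\cap Y_\infty$. Blow up $\Delta_0$, and then the strict transform of $\Delta_1$. This gives a family $\mathcal Y\to\mathbb P^1$ as in proposition 3.1. The components of $Y_0$ are $X$ and the blow-up of $X_1$ along $Z'=\Delta_0\cap\Delta_1$.

The space $\Phi$ is the image of $H^{2n}(\bar{\mathcal Y})(n)$. By weak Lefschetz, $H^{2n-2}(\bar\Delta_i)$ comes from $W$, and $\Delta_i$ is cut out on the generic fibre by the divisor $X_i$ of $W$. So the exceptional divisors add nothing to $\Phi$, and $\Phi=H^{2n}(\bar W)(n)$. The proposition and the blow-up formula give
$$a(X,n)^2\,a(Z,n-1)\,a(Z',n-1)=a(X,n)\,a(X,n-1).$$
The factors in weight $n-1$ equal $1$ by the cases already treated. Hence $a(X,n)=1$. □

*Proof of theorem 1.2.* Under $D$, homological motives over $\mathbb F$ form a semi-simple Tannakian category, after the usual change of signs [12, 14]. So $\mathcal T^n(X)$ is a semi-simple representation of the group of all $g$, and its fixed vectors are linear combinations of cycle classes.

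Cycles on $X$ span a fixed subspace of dimension $r_n$. If this has codimension at most one, then all of $\mathcal T^n(X)$ is fixed, by theorem 1.1. It therefore consists of algebraic classes over $\mathbb F$. Frobenius acts on it both unipotently and with finite order, hence trivially. By averaging, $\mathcal T^n(X)$ is spanned by cycles on $X$, and $D$ gives $r_n=\rho_n$. □

## 4. Finite dimensionality

Call a motive $N$ *even* if $\Lambda^aN=0$ for some $a$. Over a field, evenness can be checked after any field extension. It is stable under summands, duals and extensions [11]. An even motive of dimension $0$ is zero, and an endomorphism of an even motive satisfies its characteristic polynomial [17]. If $\varphi$ satisfies a polynomial equation on $N\in DM(\mathbb F_q)$, we write $N=\bigoplus N_\lambda$ for the decomposition by generalized eigenvalues.

**Theorem 4.1.** *Assume $D$, and let $X$ be smooth and projective over $\mathbb F_q$. Then $\varphi$ satisfies a polynomial equation on $h(X)$. If $h(X)_\lambda\ne0$, then $\lambda$ is a Weil number, say of weight $w$, and $h(X)_\lambda[w]$ is even.*

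### 4.1. Kummer motives

Let $m\neq p$ be an odd prime, and let $\chi:\mu_m(\mathbb F)\to E^\times$ be injective. The *Kummer motive* of a $\mu_m$-torsor is the $\chi$-part of the direct image of $\mathbf 1$. For the torsor $w^m=f$ we denote it by $\mathcal K(f)$.

**Lemma 4.2.** *Let $T$ be a scheme over $\mathbb F$, let $N\in DM(T)$, and let $\tau\in\mathcal O(T)$.*

*a) If an action of $\mu_m$ on a $T$-scheme $U$ extends to $\mathbb G_m$, then $h(U,N)^\chi=0$.*

*b) Let $j$ be the inclusion of the complement of the origin in $\mathbb A^1_T$, or in $\{ys=\tau^m\}\subset\mathbb A^2_T$. Let $\mathcal K$ be the Kummer motive of the covering $\alpha\mapsto\alpha^m$, or of $\{\alpha\beta=\tau\}\ni(\alpha,\beta)\mapsto(\alpha^m,\beta^m)$, respectively. Then $j_!(\mathcal K\otimes N)\cong j_*(\mathcal K\otimes N)$.*

*Proof.* a) The action gives a map $h(U,N)\to h(U,N)\otimes h(\mathbb G_m)$. Its evaluations at $\zeta\in\mu_m$ and at $1$ agree, because the class of $\zeta$ in $\mathbb F^\times\otimes E$ is zero.

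b) Let $U$ be the covering and $i$ the inclusion of its origin. Both $U$ and the complement of the origin carry an action of $\mathbb G_m$, and the origin is a closed subscheme of $T$. By a) and localization, $(i^!N)^\chi=0$. Also $(i^*N)^\chi=0$. The restriction of $j_*(\mathcal K\otimes N)$ to the origin is the cone of the map between these two objects. □

Since $T$ and $N$ are arbitrary, the conclusion of b) passes to products of such open immersions. It also passes to their smooth pull-backs, and it can be checked étale locally.

Let $X$ be smooth, projective and connected of dimension $d\ge1$ over $\mathbb F$, and let $\mathcal L$ be very ample. Let $B=B_\nu$ be the open subset of $A=H^0(X,\mathcal L^\nu)^2$ consisting of pairs $(F,G)$ with smooth, transversal divisors. Put
$$M=h_c\big(X-\{FG=0\},\,\mathcal K(F/G)\big)[d]\in DM(B).$$
The hypersurface $Y=\{u^mG=v^mF\}\subset X\times\mathbb P^1\times B$ is smooth over $B$. Lemma 4.2 a), applied to the part of $Y$ over $FG=0$, gives $M=h(Y)^\chi[d]$. By weak Lefschetz, the realization of $M$ is a local system in degree $0$.

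The covering is tame, so the rank $b$ of this local system is $(-1)^d$ times the Euler characteristic of $X-\{FG=0\}$. It does not depend on $m$, and it tends to infinity with $\nu$.

**Lemma 4.3.** *If $\nu\ge2c-1$, then $\operatorname{End}(M^{\otimes c})$ is spanned by permutations.*

*Proof.* This group is the component of $CH^{cd}(Y^{2c}_{/B})_E$ on which $\mu_m^{2c}$ acts by $\chi^{-1}$ in $c$ factors and by $\chi$ in the others. The fibre power $Y^{2c}_{/B}$ is open in the incidence scheme $\mathcal Z\subset A\times(X\times\mathbb P^1)^{2c}$ defined by the same equations. So it suffices to find generators for this component of the Chow group of $\mathcal Z$ in dimension $\dim A+cd$.

Stratify the tuples $(x_i,w_i)$ as follows. Partition the indices into blocks according to equality of the $x_i$. Call a block *thin* if its $w_i^m$ are all equal, and *thick* otherwise. Any $2c$ distinct points impose independent conditions on $\mathcal L^\nu$. So over a stratum $\mathcal Z$ is a vector bundle, and each thin block lowers its rank by $1$, each thick block by $2$. By localization we may treat the strata separately.

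Suppose a block $I$ is thick or has one element. Then the stratum is open in a product with $(\mathbb P^1)^I$, and $\mu_m^I$ acts only on this factor. It thus acts trivially on the Chow groups of the bundle, and the stratum contributes nothing.

Otherwise there are $c'\le c$ blocks, all thin, and the bundle has dimension $\dim A+c'd$. So only $c'=c$ contributes, through the fundamental classes of the components. These are products of $c$ graphs of elements of $\mu_m$. Since $\chi^2\ne1$, such a product has nonzero projection only if each graph joins a $\chi$-factor to a $\chi^{-1}$-factor. The projection is then a multiple of a permutation. □

Let $a_c$ be the antisymmetrizing projector on $M^{\otimes c}$.

**Lemma 4.4.** *Assume $D$. There are a finite étale Galois covering $\tilde B\to B$, a constant motive $J=M_o^{\otimes b}$ for a closed point $o$, and morphisms $\omega:J\to M^{\otimes b}$ and $\omega':M^{\otimes b}\to J$ over $\tilde B$ with the following properties. The Galois group acts on $\omega$ and $\omega'$ by inverse characters. The endomorphism $\Theta=\omega\omega'$ satisfies $\Theta=a_b\Theta a_b$. For $c\le b$ and $2c-1\le\nu$, its partial trace over the last $b-c$ factors is*
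$$\Theta_c=\binom bc^{-1}a_c. \tag{1}$$

*Proof.* The determinant of the realization of $M$ has finite order [6, 1.3.4]. Let $\tilde B$ be a connected covering which trivializes it, and let $o\in\tilde B$. Morphisms between $J$ and $M^{\otimes b}$ are given by cycles on the smooth projective $\tilde B$-scheme $\mathcal W=Y_o^b\times Y^b_{/\tilde B}$.

At $o$ we have the cycle $a_b$, in both directions. Its class factors through the determinant, so it is invariant under $\pi_1(\tilde B)$. By the theorem of the fixed part, it comes from a smooth projective alteration of a compactification of $\mathcal W$. Homological motives are semi-simple by $D$, so it comes from an algebraic class there.

This gives $\omega$ and $\omega'$ with the same classes as $a_b$ at $o$. Compose them with $a_b$, and project them to the eigenspaces of the Galois group which contain their classes. Then $\Theta$ descends to $B$ and has trace $1$. We have $\Theta_c=a_c\Theta_c$, so $\Theta_c$ is a multiple of $a_c$ by lemma 4.3. Taking traces gives (1). □

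**Proposition 4.5.** *Assume $D$. Let $k\supseteq\mathbb F$ be a field and $(s_1,s_0)\in B_1(k)$. If $m$ is large, then $M_1=h_c(X_k-\{s_0s_1=0\},\mathcal K(s_1/s_0))[d]$ is even.*

*Proof.* We may take $k$ algebraically closed. Let $\mu=\dim M_1$. Choose $\nu\ge\max(3,2\mu+1)$ such that the rank $b$ belonging to $B_\nu$ exceeds $\mu$, and let $m>b$. We degenerate $M$ so that $M_1$ splits off as an eigenspace of monodromy.

a) *The model.* Let $\mathbb P\to X$ be the $\mathbb P^1$-bundle with fibre coordinates $z\in H^0(\mathcal O(1))$ and $y\in H^0(\mathcal O(1)\otimes\mathcal L^{-1})$. Over $k[[\varepsilon]]$ consider $\mathcal P=\{s_0y=\varepsilon z\}\subset\mathbb P$. Its generic fibre is $X$. Its special fibre is the union of $X=\{y=0\}$ and $\{s_0=0\}$. For general $F_i,G_i\in H^0(X_k,\mathcal L^i)$ put
$$F=yF',\qquad F'=s_1z^{\nu-1}+\sum_{i=2}^\nu F_iy^{i-1}z^{\nu-i},\qquad G=z^\nu+\sum_{i=1}^\nu G_iy^iz^{\nu-i}.$$

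On $\{s_0=0,\ y\ne0\}$ the terms with $i=\nu-1,\nu$ generate all $1$-jets. So there the divisors of $F'$ and $G$ are smooth and transversal. On $\{y=0\}$, $G$ does not vanish and $F'$ cuts out $s_1=0$. Along the double locus, $\mathcal P$ is smooth over $\{s_0y=\varepsilon\}\subset\mathbb A^2$, and $F'$ is a further coordinate where it vanishes.

By properness, $F'G=0$ is therefore a relative normal crossing divisor away from the double locus. In particular $(F,G)$ defines a $k((\varepsilon))$-point of $B_\nu$. Choose a finite Galois extension of $k((\varepsilon))$ which contains $\tau=\varepsilon^{1/m}$ and over which this point lifts to $\tilde B$. Let $R$ be its valuation ring.

Remove from $\mathcal P_R$ the divisor $F'G=0$ and the double locus. The result $\mathcal V$ is smooth over $R$. It carries the $\mu_m$-torsor given by
$$w^m=F/G\ \text{ where }y\ne0,\qquad (w/\tau)^m=F/(\varepsilon G)\ \text{ where }s_0\ne0 .$$
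Let $\mathcal K$ be its Kummer motive, and put $\mathcal M=h_c(\mathcal V,\mathcal K)[d]$. The generic fibre of $\mathcal M$ is the pull-back of $M$. Its special fibre is $M_0\oplus M_1$, where $M_0$ comes from the component $s_0=0$.

By the local description above and lemma 4.2,
$$h_c(\mathcal V,\mathcal K^{\pm1})\otimes N\cong h(\mathcal V,\mathcal K^{\pm1}\otimes N)$$
for all $N\in DM(R)$, and the same holds on the special fibre. By smooth duality, $\mathcal Hom(\mathcal M,\mathbf 1)\otimes N\cong\mathcal Hom(\mathcal M,N)$. Thus $\mathcal M$ is dualizable.

b) *Specialization.* Let $N$ be the internal Hom from $J$ to $\mathcal M^{\otimes b}$, from $\mathcal M^{\otimes b}$ to $J$, or from $\mathcal M^{\otimes c}$ to itself. Localization and purity give an exact sequence
$$\operatorname{Hom}(\mathbf 1,N_s(-1)[-2])\to\operatorname{Hom}(\mathbf 1,N)\to\operatorname{Hom}(\mathbf 1,N_\eta)\to\operatorname{Hom}(\mathbf 1,N_s(-1)[-1]).$$
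By a), $N_s$ is a summand of some $h(U)(r)[2r]$ with $U$ smooth. So the last group is a summand of the motivic cohomology group $H^{2r-1}(U,E(r-1))=0$. The image of the first map restricts to zero on the special fibre, whose normal bundle is trivial.

Hence morphisms on the generic fibre have well-defined specializations, compatible with composition and partial traces. In particular (1) holds for the specializations $\omega_s$ and $\omega_s'$.

c) *Monodromy.* Let $\sigma$ be an automorphism of $R$ over $k[[\varepsilon]]$ which multiplies $\tau$ by a primitive $m$th root of unity. It lifts to the torsor, fixing $w$. On the special fibre it acts trivially on $M_0$ and $J$, and by a primitive $m$th root of unity $\xi$ on $M_1$.

By lemma 4.4, $\omega$ is an eigenvector of $\sigma$, and hence so is $\omega_s$. The numbers $\xi^j$ with $0\le j\le b$ are distinct. So there is a single $j$ such that $\omega_s$ factors through the summands of $(M_0\oplus M_1)^{\otimes b}$ with exactly $j$ factors $M_1$.

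Let $\pi$ be the projector onto $M_1$, and let $\pi_i$ be $\pi$ acting on the $i$th factor. Then $\sum_i\pi_i\Theta_s=j\Theta_s$. Taking traces and using (1) for $c=1$, we get $j=\mu$. Therefore $\pi_1\cdots\pi_{\mu+1}\Theta_s=0$. Now (1) for $c=\mu+1$ gives $\pi^{\otimes(\mu+1)}a_{\mu+1}=0$, that is, $\Lambda^{\mu+1}M_1=0$. □

### 4.2. Removing the character

Let $X$ be defined over $\mathbb F_q$, with $d\ge2$. Let $f=s_1/s_0:\tilde X\to\mathbb P^1$ be a Lefschetz pencil over $\mathbb F_q$ with base locus $Z$, such that $H=f^{-1}(\infty)$ is smooth.

**Proposition 4.6.** *Assume $D$. There is a triangle in $DM(\mathbb F_q)$*
$$h(H)(-1)[-2]\to h_c(\tilde X-H)\to C$$
*in which $C[d]$ is even.*

*Proof.* We use Ayoub's total nearby motive $\Psi$ over $\mathbb F[[t]]$ [2, §10]. It commutes with projective direct images and smooth inverse images, sends $\mathbf 1$ to $\mathbf 1$ on smooth schemes, and is a tensor functor on the base [2, théorème 10.19].

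Let $\mathcal K_t$ be the extension by zero of $\mathcal K(1+tx)$ to $\mathbb P^1$ over $\mathbb F((t))$. By lemma 4.2 a) and duality, $h(\mathbb P^1,\mathcal K_t)=0$. So the exceptional divisor does not contribute to $h(\tilde X,f^*\mathcal K_t)[d]$. This motive is therefore even, by proposition 4.5 for the pair $(s_0+ts_1,s_0)$.

The base change map $f^*\Psi\mathcal K_t\to\Psi f^*\mathcal K_t$ is an isomorphism. Near $\infty$ this holds because $f$ is smooth. Over $\mathbb A^1$ both sides are $\mathbf 1$, because the torsor is étale near the special fibre and trivial on it. Hence $h(\tilde X_{\mathbb F},f^*\Psi\mathcal K_t)[d]$ is even.

Let $i$ and $j$ be the inclusions of $\infty$ and $\mathbb A^1$. Since $h(\mathbb P^1,\Psi\mathcal K_t)=0$, we have $i^*\Psi\mathcal K_t=h_c(\mathbb A^1)[1]=\mathbf 1(-1)[-1]$. So $\Psi\mathcal K_t$ is the cone of a morphism $i_*\mathbf 1(-1)[-2]\to j_!\mathbf 1$.

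The rational motivic cohomology of $\mathbb F_q$ and of $\mathbb F$ vanishes in weight $1$. By localization and purity, the group of such morphisms is therefore $E$ over both fields. So the morphism is defined over $\mathbb F_q$. Applying $h(\tilde X,f^*-)$ to it gives the triangle. □

*Proof of theorem 4.1.* The case $d\le1$ is in [17]. We use induction on $d$, and may extend the base field. By proposition 4.6, $h(\tilde X)$ is a successive extension of $h(H)(-1)[-2]$, $C$ and $h(H)$. On each of these, $\varphi$ satisfies a polynomial whose roots occur in cohomology and are thus Weil numbers. So the same is true on the summand $h(X)$ of $h(\tilde X)$.

Let $\lambda$ have weight $w$. By duality we may assume $w\le d$. If $w=d$, then $h(\tilde X)_\lambda[w]$ is an extension of even motives, and we are done.

Let $w<d$. In the Grothendieck group,
$$[C]=[h(X)]-[h(H)]+[h(Z)(-1)]-[h(H)(-1)].$$
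By weak Lefschetz, $\dim C_\lambda$ is, up to sign, the multiplicity of $\lambda$ on $H^{d-1}(\bar H)/H^{d-1}(\bar X)$.

Deligne's gcd theorem [6, 4.5.1], [14] says the following about a Lefschetz pencil of hypersurface sections of degree at least $2$. Suppose that for every $r$ and every smooth member $H$ over $\mathbb F_{q^r}$, the $r$th powers of a given family of numbers occur, with multiplicity, as Frobenius eigenvalues on $H^{d-1}(\bar H)$. Then the family itself occurs on $H^{d-1}(\bar X)$.

Apply this to the eigenvalues on $H^{d-1}(\bar X)$ together with one more copy of $\lambda$. It follows that, after extending the base field, we can choose $H$ with $\dim C_\lambda=0$. As $C_\lambda[d]$ is even, $C_\lambda=0$. So $h(\tilde X)_\lambda[w]$ is again an extension of even motives. □

## 5. Finite generation, Examples

We use the following results of Geisser [10, theorems 6.2, 6.6, 7.4]. Weil-étale and étale cohomology agree with finite coefficients. If $e$ generates $H^1_W(\mathbb F_q,\mathbb Z)$, then
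$$H^i_W(X,\mathbb Q(n))=H^i(X,\mathbb Q(n))\oplus e\cdot H^{i-1}(X,\mathbb Q(n)). \tag{2}$$
There is an isomorphism $H^{2d+1}_W(X,\mathbb Z(d))\cong\mathbb Z$ which sends the product of $e$ with a zero-cycle to its degree. Finally, $L(X,n)$ implies $C(X,n)$.

The next proposition follows the arguments of [10] and [13], and does not use $D$.

**Proposition 5.1.** *Assume that $H^i(X,\mathbb Q(n))=0$ for $i\ne2n$, and that $\dim CH^n(X)_{\mathbb Q}=r_n=\rho_n$. Then $C(X,n)$, $T(X,n)$ and $L(X,n)$ hold.*

*Proof.* Choose $z_i\in CH^n(X)$ and $z_i'\in CH^{d-n}(X)$, for $1\le i\le\rho_n$, with nonsingular intersection matrix. In this proof $l$ is any prime.

The map $R\Gamma_W(X,\mathbb Z(n))\otimes\mathbb Z_l\to R\Gamma_{cont}(X,\mathbb Z_l(n))$ is an isomorphism modulo $l$. So $C(X,n)$ can be checked rationally. By (2), the source then has the basis $z_i$ in degree $2n$ and $ez_i$ in degree $2n+1$, and vanishes in other degrees. The target vanishes outside these two degrees and has dimension at most $\rho_n$ in each. This follows from the Weil conjectures, and for $l=p$ from [14, 19].

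Pairing with the $ez_i'$ and the $z_i'$ shows that the map is injective, hence bijective. This proves $C(X,n)$. It also shows that the cycle map is surjective and that $e$ is bijective from degree $2n$ to degree $2n+1$, which is semi-simplicity at $1$. Since $\dim CH^n(X)_{\mathbb Q}=r_n$, we get $T(X,n)$.

For almost all $l$, $H^*(\bar X,\mathbb Z_l(n))$ is torsion-free [8], and is the direct sum of the span of the $z_i$ and the annihilator of the $z_i'$. The determinant of $\varphi-1$ on the second summand is a nonzero rational number independent of $l$. So $H^*_{cont}(X,\mathbb Z_l(n))$ is torsion-free for almost all $l$. It is finitely generated for every $l$ (see [19] for $l=p$). By $C(X,n)$, the torsion of $H^i_W(X,\mathbb Z(n))$ is finite.

Modulo torsion, only the degrees $2n$ and $2n+1$ remain. There the pairings with the $ez_i'$ and the $z_i'$ give embeddings into $\mathbb Z^{\rho_n}$. □

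*Proof of theorem 1.3.* Let $\rho_n\le r_n+1$. Then $\rho_n=r_n$ by theorem 1.2. By theorem 4.1, $N=h(X)_{q^n}(n)[2n]$ is even, of dimension $\rho_n$. Cycles of codimension $n$ and $d-n$ with nonsingular intersection matrix exhibit $\mathbf 1^{\rho_n}$ as a summand of $N$. The complement is even of dimension $0$, hence zero.

Since $\varphi$ is natural, the other eigenvalues do not contribute to motivic cohomology. Thus
$$H^i(X,\mathbb Q(n))\otimes E=\operatorname{Hom}(\mathbf 1,N[i-2n])=H^{i-2n}(\mathbb F_q,E(0))^{\rho_n}.$$
So proposition 5.1 applies, and gives $L(X,n)$, $C(X,n)$ and $T(X,n)$.

Conversely, $L(X,n)$ implies $C(X,n)$. Suppose the statement of $C(X,n)$ holds for the prime $l$. By (2) and the Weil conjectures, $H^i(X,\mathbb Q(n))=0$ for $i\ne2n$. Hence $CH^n(X)\otimes\mathbb Q_l\cong H^{2n}_{cont}(X,\mathbb Q_l(n))$, and $e$ is bijective from this group to the next. Therefore
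$$CH^n(X)\otimes E\cong\mathcal T^n(X). \tag{3}$$
Cycles also span $\mathcal T^n(X)$ under $T(X,n)$. In either case $D$ gives $r_n=\rho_n$.

Since $\rho_{d-n}=\rho_n$ and $r_{d-n}=r_n$, the conditions hold for $d-n$ as well. The formulas for the leading coefficient now follow from [10, theorem 1.4]. □

*Proof of theorem 1.4.* Suppose the statement of $C(X,n)$ holds for one $l\neq p$. The derivation of (3), and of the vanishing before it, did not use $D$. Let $\eta$ be an ample class. By the hard Lefschetz theorem, $\eta^{d-2n}$ maps $\mathcal T^n(X)$ onto its dual $\mathcal T^{d-n}(X)$. By (3), the form $\deg(z\cdot z'\cdot\eta^{d-2n})$ on $CH^n(X)_{\mathbb Q}$ is nondegenerate of rank $\rho_n$. So proposition 5.1 gives $L(X,n)$, which in turn implies $C(X,n)$. □

### 5.1. Examples

*Proof of theorem 1.5.* i) We have $\rho_d=r_d=1$, and $\rho_n=0$ for $n>d$.

ii) For a smooth hypersurface, $\rho_n=r_n$ unless $2n=d$. If $2n=d$, then $\rho_n-r_n$ is at most the multiplicity of the Frobenius eigenvalue $1$ on the primitive part of $H^d(\bar X,E(n))$. For degree at most $2$ and for cubic surfaces, $\rho_n=r_n$ is classical.

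In the remaining cases, the geometric monodromy group of the universal family is the full orthogonal group [15, 11.4.9]. In each of its two components, the elements having $1$ as a multiple eigenvalue form a proper closed subset. By Deligne's equidistribution theorem [15, ch. 9], the proportion of $X$ whose Frobenius lies in this subset tends to $0$. Theorem 1.3 applies to all other $X$.

iii) Let $J$ be the Jacobian of a curve over the global field $k$, and let the surface $X$ be a regular projective model of the curve. The Shioda–Tate formula gives
$$\rho_1-r_1=\operatorname{ord}_{s=1}L(J,s)-\operatorname{rank}J(k)\le1 .$$
By theorem 1.2 this difference is zero. Equality of the two ranks implies finiteness of the Tate–Shafarevich group and the formula for the leading coefficient [16]. □
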